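# The Tiling Conjecture with an exceptional generator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim and Wilton conjectured that every minimal diskbusting word in a free group is polygonal. We prove this, in every rank, if at most one generator occurs more than four times. We also prove it if, among the generators occurring at least four times, all but at most one have the maximal multiplicity. Our theorem contains the rank-two and regular cases of Kim and Oum, and raises the length bound of Le and Tran from 2n+4 to 2n+8. The main tool is a decomposition of weighted graphs into cycles that cross each cut in a tree of cuts at most twice.

## 1. Introduction

Let U be a finite list of nontrivial cyclically reduced words in Fₙ = ⟨a₁,…,aₙ⟩, with n ≥ 2. The list is *minimal* if no automorphism reduces its total cyclic length. It is *diskbusting* if there is no nontrivial splitting Fₙ = A∗B with every word conjugate into A or B.

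The list is *polygonal* if m polygons, each reading a nonzero power of a word of U, can be glued respecting labels into a closed surface S such that χ(S) < m and the 1-skeleton of S immerses in the rose.

Let X(w) be the standard complex of the double of Fₙ along a word w. The main theorem of Kim and Wilton [KW] shows that w is polygonal exactly when a finite cover of X(w) contains an embedded closed hyperbolic surface. They verified polygonality for several families of words and posed the following conjecture, stated here for lists as in [KO].

**Tiling Conjecture.** Every minimal diskbusting list is polygonal.

### Previous results

Let dᵢ be the number of occurrences of aᵢ and aᵢ⁻¹ in U, and let D = max dᵢ. The conjecture is known in the following cases:

- n = 2, by Kim and Oum [KO];
- all dᵢ equal, by Kim and Oum [KO];
- total length at most 2n+4 and hyperbolic double, by Le and Tran [LT], with computer assistance.

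In related work, Kim [K] proved that virtually geometric diskbusting words are virtually polygonal, and Calegari and Walker [CW] built folded surfaces bounded by pseudorandom words.

Wilton [W] proved that every one-ended hyperbolic double has a surface subgroup. This does not imply polygonality: the double along abab²ab³ has a surface subgroup, but this non-minimal word is not polygonal [KW].

### New results

The *Whitehead graph* W(U) has vertices aᵢ and aᵢ⁻¹, with an edge joining x to y⁻¹ for each cyclic subword xy of a word of U. Call two generators *k-linked* if they are joined by k edge-disjoint paths in W(U). Being equal or 4-linked is an equivalence relation. We call its classes *blocks*.

**Theorem 1.** Let U be minimal and diskbusting. Suppose that each block satisfies at least one of the following conditions.

- **(A)** No two distinct generators in the block are 5-linked.
- **(B)** At most one generator in the block has multiplicity smaller than the largest multiplicity in that block.

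Then U is polygonal.

**Corollary 2.** A minimal diskbusting list is polygonal in each of the following cases.

1. At most one index i has dᵢ ≥ 5.
2. At most one index i has 4 ≤ dᵢ < D.
3. The total length is at most 2n+8.

For a single word w satisfying any of these conditions, a finite cover of X(w) therefore contains an embedded π₁-injective closed hyperbolic surface.

Part 2 contains both theorems of Kim and Oum, and part 3 improves that of Le and Tran. Parts 1 and 2 allow words of arbitrary length and unequal multiplicities in every rank. Our cycles also cover all edges of W(U) equally often, so the stronger "uniform" conjecture of [LT] holds in all these cases.

We do not prove the full Tiling Conjecture. For example, in rank three with d₁ ≥ d₂ ≥ d₃, Corollary 2 leaves exactly the range d₁ > d₂ ≥ 5, d₃ ≥ 4.

## 2. Preliminaries

Graphs are finite and loopless, and may have parallel edges. Each edge e has a weight c(e) ≥ 0, and edges of weight zero are deleted. For a vertex set X, let δ(X) be the set of edges leaving X, and let d(X) be its weight. The *degree* of v is d(v). Let λ(u,v) be the least weight of a cut separating u from v. A *minimum cut* is a cut attaining λ(u,v) for some pair u,v that it separates.

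A *cycle* is a connected 2-regular subgraph; bigons are allowed. For a nonnegative combination of cycles and distinct e,f ∈ δ(v), the *pair weight* m_v(e,f) is the total coefficient of the cycles containing both e and f. The combination is a *decomposition* if it covers each edge e with total coefficient c(e).

Given a bijection σ: δ(s) → δ(t), the combination is *balanced at s,t* if

m_s(e,f) = m_t(σe,σf) for all distinct e,f ∈ δ(s).

If v has at most three edges, its pair weights in a decomposition are determined by c. Indeed, m_v(e,f) = (c(e)+c(f)−c(g))/2, where g is the third edge and c(g) = 0 if there is none.

Give W(U) unit weights. Each occurrence of a letter lies between two consecutive edges, one at v and one at v⁻¹. This defines bijections σ_v: δ(v) → δ(v⁻¹). We use two facts from [KO, §3], the first of which goes back to Whitehead, Berge, Stong and Stallings.

- **(W1)** U is minimal and diskbusting if and only if W(U) is connected and λ(v,v⁻¹) = d(v) for every v.
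- **(W2)** U is polygonal if and only if W(U) has a finite list of cycles that is balanced at every pair v,v⁻¹ and contains a cycle of length at least three.

Call h ≠ v a *hub* of v if λ(v,h) = d(v). A graph is *taut* if every vertex has a hub. By (W1), our Whitehead graphs are taut.

To *split* G along X is to form the two graphs G/X and G/Xᶜ, each obtained by contracting one side to a vertex and deleting loops.

**Lemma 3.** Let G be taut.

1. If e ∈ δ(v) and c(e) ≤ d(v)/2, then c(e) ≤ d(X)/2 whenever e ∈ δ(X).
2. Splitting G along a minimum cut gives two taut graphs.

*Proof.* For (1), assume v ∈ X and let h be a hub of v. If h ∉ X, then d(X) ≥ d(v). Otherwise, let k ≥ c(e) be the weight between v and Xᶜ. Then

d(v) ≤ d(X∖{v}) = d(X) + d(v) − 2k,

so d(X) ≥ 2k.

For (2), contraction does not decrease connectivity, so an uncontracted vertex has the image of its old hub as a hub. If X is a minimum cut between u ∈ X and v ∉ X, then v is a hub of the new vertex of G/X. The other side is symmetric. ∎

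Decompositions of G/X and G/Xᶜ with equal pair weights at the two new vertices can be *glued*. For each pair e,f ∈ δ(X), match up the cycles containing e and f on the two sides, subdividing coefficients if necessary, and take unions. The result is a decomposition of G with unchanged pair weights at all original vertices.

**Lemma 4.** Let G be taut with at least three vertices, and fix k. Call a vertex *large* if its degree exceeds k. By repeatedly splitting along minimum cuts of weight at most k, one obtains taut graphs with at least three vertices each, with the following property. The large vertices of each graph, if any, form one class of the relation λ_G > k, and λ between them is unchanged.

*Proof.* While a graph has large vertices u,v with λ(u,v) ≤ k, split it along a minimum u–v cut. Each side has at least two vertices, because d(u), d(v) > k. Each resulting graph has fewer large vertices, so the process stops. By the lemma of Gomory and Hu [GH], contracting one side of a minimum cut preserves λ between vertices on the other side. The assertions follow from this and Lemma 3. ∎

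## 3. Cycles along a tree of cuts

Let 𝒯 be a tree whose leaves are the vertices of G. Its other vertices, called *nodes*, are required to have valence at least three. Each edge a of 𝒯 partitions the leaves, so it defines a cut δ(a) of G, of weight d(a).

For a node x, form G_x from G by contracting the leaves in each component of 𝒯−x to one vertex. The vertices of G_x correspond to the edges of 𝒯 at x.

**Theorem 5.** Suppose every G_x is taut. For each vertex v of G, fix a partition of δ(v) into parts of weight at most d(v)/2. Then G has a decomposition into cycles each of which meets every δ(a) in zero or two edges, and every part in at most one edge.

This is a relative of Seymour's theorem on sums of circuits [Se]. What matters here is the control of the cuts δ(a). The proof uses the following form of the balancing condition from tropical geometry.

**Lemma 6.** Let L be a rational subspace of dimension at least r+1 in a real coordinate space. Suppose we are given r finite lists, each consisting of at least two integer linear forms. Then there is a nonempty finite family of nonzero vectors in L, with sum zero, such that at each of these vectors the maximum of each list is attained at least twice.

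*Proof.* Identify the integer lattice of L with ℤ^q. Each form ℓ then defines a Laurent monomial z^ℓ. For each list ℓ₁,…,ℓ_k, impose an equation ∑αᵢz^{ℓᵢ} = 0, where the αᵢ are nonzero and sum to zero.

These r equations have the common solution (1,…,1) in (ℂ\*)^q. Since q > r, their solution set contains an irreducible curve. For each point p of its smooth projective model, put

y_p = −(ord_p z₁,…,ord_p z_q).

Only finitely many y_p are nonzero, and some are nonzero because some zᵢ is nonconstant. They sum to zero because principal divisors have degree zero. Finally, in a vanishing sum of nonzero rational functions, the least order at p occurs at least twice. Since ord_p z^ℓ = −ℓ(y_p), the nonzero y_p have the required property. ∎

*Proof of Theorem 5.* We induct on the number N ≥ 2 of leaves. For fixed N, we use downward induction on the number of nodes, which is at most N−2.

Fix the graph, tree and partitions. The weightings of total weight one that satisfy the hypotheses form a compact set Ω. Every point of Ω is a convex combination of extreme points of conv Ω, and these extreme points lie in Ω. So assume that c is such an extreme point, and delete the edges of weight zero.

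Applying Lemma 3(1) at successive nodes on the path between the ends of an edge e gives

c(e) ≤ d(a)/2 whenever e ∈ δ(a).  (1)

Call e *heavy* at a if equality holds. We identify a leaf with its tree edge. A heavy edge at a leaf is a part by itself. In any decomposition, every cycle through that leaf contains the heavy edge.

If N = 2 and some edge e is heavy, the bigons {e,f} with coefficients c(f) give the required decomposition. For N ≥ 3 we make three reductions.

**Reduction 1: empty or heavy cuts.** If a vertex of G is isolated, delete its leaf, suppress any resulting node of valence two, and use induction.

Suppose an edge a between two nodes has δ(a) empty or has a heavy edge e. Split both G and 𝒯 at a. Give the two new leaves their partitions into singletons, as (1) permits. Both trees have fewer leaves, and the node graphs are unchanged, so induction applies. If δ(a) is nonempty, then on both sides the pair {e,f} has weight c(f), and pairs not containing e have weight zero. The two decompositions therefore glue.

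**Reduction 2: nontrivial minimum cuts.** Suppose some G_x has a minimum cut with at least two vertices on each side. Split x into two adjacent nodes along that cut. Lemma 3(2) preserves the hypotheses, and downward induction applies.

We may now assume that, in every G_x,

d(Z) > min(d(y),d(y′)) whenever y ∈ Z, y′ ∉ Z and |Z|, |Zᶜ| ≥ 2.  (2)

Under (2), we have λ(y,y′) = min(d(y),d(y′)). Hence G_x is taut exactly when its maximum degree is attained at least twice. Condition (2) persists under small changes of the weights.

**Reduction 3: removing a leaf.** Let e = vu be heavy at the leaf v. Let x be the node adjacent to v, and let a be the other end of e in G_x. Suppose that a has a hub h ≠ v in G_x.

If k ≥ c(e) is the weight between v and a, then

d(a) ≤ d({v,a}) = d(a) + 2c(e) − 2k.

Thus e is the only edge between v and a, and d({v,a}) = d(a).

Contract e into u and delete the leaf v. In the partition at u, replace e by δ(v)∖{e}, which has the same weight. The graph G_x becomes G_x/{v,a}. This is taut, since h is a hub of the merged vertex and the other vertices keep the images of their hubs. Every other node graph is unchanged, except that e may be replaced by parallel edges of the same total weight.

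Suppress x if it now has valence two, and apply induction. Each resulting cycle uses at most one edge of δ(v)∖{e}. Reinsert e whenever it uses one. This gives a decomposition of G that respects all the cuts and parts.

**The remaining case.** Suppose none of the preceding cases applies. We derive a contradiction.

Let e be heavy at a leaf v, and define x and a as in Reduction 3. The only hub of a is v, so (1) gives

d(a) ≤ d(v) = 2c(e) ≤ d(a).

Hence e is also heavy at a. By Reduction 1, a is a leaf u. Moreover, u and v are the only vertices of maximum degree in G_x, since any further vertex of degree at least d(u) would be another hub of u. Call such a node x *special*. Exactly two leaves adjacent to it have heavy edges.

Both u and v have at least three edges. For if v had only two, both would be heavy and both would end at u. Then d({u,v}) = 0, and any third vertex y of G_x would have d(y) = λ(y,u) = 0, contrary to Reduction 1. The same argument applies to u.

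For each part P at a vertex v with c(P) = d(v)/2, impose the linear equation y(P) = y(δ(v))/2 on y ∈ ℝ^E. Two such parts at the same vertex are complementary and give the same equation. Thus v contributes ε_v ∈ {0,1} equations.

A vertex without a heavy edge has at least three edges, and at least four if ε_v = 1. For such a vertex, |δ(v)|/2 − ε_v ≥ 1. For a vertex with a heavy edge, this quantity is at least 1/2. If there are s special nodes and r other nodes, the solution space therefore has dimension at least

∑_v (|δ(v)|/2 − ε_v) ≥ N − s ≥ r + 2.

Impose also y(E) = 0, obtaining a rational space L of dimension at least r+1. For each nonspecial node x, list the forms y(δ(a)), where a ranges over the vertices of maximum degree in G_x. Apply Lemma 6 to these lists.

For each resulting vector y and all sufficiently small η > 0, the weighting c+ηy lies in Ω. Indeed, the weights stay positive, the partition inequalities hold, and (2) persists. At nonspecial nodes the maximum degree is attained twice, by the choice of y. At a special node, the equations for the heavy edge preserve d(u) = d(v).

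The vectors y are nonzero and sum to zero, so c is not an extreme point. This is the required contradiction. ∎

Theorem 5 lets us balance one pair of vertices of arbitrary degree while keeping the restrictions at all other vertices.

**Proposition 7.** Let G be taut with at least three vertices. At each vertex v, fix a partition of δ(v) into parts of weight at most d(v)/2. Then G has a decomposition whose cycles meet each part at most once. Given distinct vertices s,t and a weight-preserving bijection σ: δ(s) → δ(t), with singleton partitions at s and t, this decomposition can be chosen balanced at s,t.

*Proof.* The first assertion is Theorem 5 for a star.

For the second, take copies G¹,…,G^N of G. For i < N, delete tⁱ and sⁱ⁺¹, joining the end of σe at tⁱ to the end of e at sⁱ⁺¹ for each e ∈ δ(s). Regard each resulting chain of edges as one edge with their common weight. Such a chain passes monotonically through the copies, so no loops arise.

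Let 𝒯 consist of a path of nodes x₁,…,x_N, with the surviving vertices of Gⁱ attached to xᵢ as leaves. Every node graph is a copy of G, so Theorem 5 applies. Each resulting cycle projects at xᵢ to a subgraph with all degrees zero or two, that is, to a disjoint union of cycles.

We obtain decompositions of G respecting the partitions, whose pair weights satisfy

m_tⁱ(σe,σf) = m_sⁱ⁺¹(e,f) for 1 ≤ i < N.

Their average is balanced up to an error O(1/N). The set of decompositions respecting the partitions is compact, so a subsequence of these averages converges to a balanced one. ∎

## 4. Condition (A)

A *piece* is a connected taut graph with at least three vertices and positive integer weights, such that:

- c(e) ≤ d(v)/2 whenever e ∈ δ(v);
- the vertices of degree at least four are matched in pairs v,v′, each with a weight-preserving bijection δ(v) → δ(v′) and with λ(v,v′) = d(v).

A decomposition of a piece is *balanced* if it is balanced at all these pairs.

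**Proposition 8.** Let H be a piece in which λ(u,v) ≥ 5 only when u and v are paired. Then H has a balanced decomposition.

*Proof.* Apply Lemma 4 with k = 4. At each split, pair the two new vertices using the identity on the edges of the cut. In each resulting graph, the vertices of degree at least five form at most one pair. By Lemma 3(1), every edge still has at most half the degree of each endpoint.

It suffices to decompose these graphs so that all pairs, old and new, are balanced, since we can then glue. Balance is automatic at vertices with at most three edges.

Let Q be the set of vertices, in all the resulting graphs, that have degree four and four edges. These edges have unit weight. At v ∈ Q, the covering equations force complementary pairs of edges to have equal pair weight. Thus the pair weights form a probability vector p_v ∈ ℝ³, indexed by the three ways to divide δ(v) into two pairs. Identify the coordinates at v and v′ using their bijection.

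Let 𝒜 be the compact convex set of tuples (p_v) arising from decompositions balanced at all pairs of degree at least five. Given a coordinate i_v for each v ∈ Q, use the corresponding division into two pairs as the partition at v, and use singletons elsewhere. Proposition 7, applied to each graph, gives a point of 𝒜 with

p_v(i_v) = 0 for every v ∈ Q.  (3)

Suppose 𝒜 misses the subspace defined by p_v = p_{v′} for all v. Strict separation gives vectors w_v ∈ ℝ³ such that w_{v′} = −w_v and

∑_v ⟨w_v,p_v⟩ > 0 throughout 𝒜.

Choose i_v to index a largest coordinate of w_v. At a point satisfying (3), each ⟨w_v,p_v⟩ is at most the median of the three coordinates of w_v. These medians cancel in pairs, because the median is an odd function. This contradicts the strict inequality. ∎

## 5. Condition (B)

Let T be a vertex set of even size. A set X is *T-odd* if |X∩T| is odd. A *T-join* is an edge set whose odd-degree vertices are exactly those of T. It meets δ(X) in an odd number of edges exactly when X is T-odd. We use two classical theorems; see also [Sch, Chapters 25 and 29].

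- **Edmonds [E].** If d(v) = 1 for every vertex and d(X) ≥ 1 for every set of odd size, then c is a convex combination of indicator vectors of perfect matchings.
- **Edmonds–Johnson [EJ].** If d(X) ≥ 1 for every T-odd set, then c dominates a convex combination of indicator vectors of T-joins.

Consider a graph with vertex set V = T ⊔ {s,t}, where T is nonempty of even size. Fix b > 0. For real k ≥ b, say that a weighting satisfies **(∗_k)** if:

- every vertex of T has degree k, and every T-odd cut has weight at least k;
- d(s) = d(t) = λ(s,t) = b.

**Lemma 9.** If c satisfies (∗_D), then

c = c₀ + ∑_M β_M 1_M,

where c₀ ≥ 0 satisfies (∗_b), each M is a perfect matching of the subgraph induced on T, each β_M ≥ 0, and ∑β_M = D−b.

*Proof.* By compactness, there is a least k ≥ b for which such an expression exists with c₀ satisfying (∗_k) and ∑β_M = D−k. Suppose k > b, and measure cuts using c₀. Call a T-odd cut *tight* if its weight is k.

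It suffices to find a perfect matching M of T, in the support of c₀, that avoids all minimum s–t cuts and meets each tight cut once. For then c₀−η1_M satisfies (∗_{k−η}) for small η > 0, contradicting the choice of k.

Take a maximal chain of minimum s–t cuts

{s} = Y₀ ⊂ Y₁ ⊂ … ⊂ Y_r = V∖{t},

and call Lᵢ = Yᵢ∖Yᵢ₋₁ its *layers*. No Yᵢ is T-odd, since b < k. The s-sides of minimum s–t cuts are closed under union and intersection. So no such side Y divides a layer, for otherwise (Y∩Yᵢ)∪Yᵢ₋₁ would extend the chain.

By Edmonds–Johnson there is a random T-join J with P(e ∈ J) ≤ c₀(e)/k. With probability one, J meets each tight cut exactly once. This includes δ(u) for every u ∈ T.

The number of edges of J in δ(Yᵢ) is even and has expectation at most b/k < 1. Hence J meets δ(Yᵢ) with probability less than 1/2. For each i we may therefore choose an outcome Jᵢ, of positive probability, that avoids both δ(Yᵢ₋₁) and δ(Yᵢ).

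The edges of Jᵢ inside Lᵢ form a perfect matching of Lᵢ. Let M be the union of these matchings. It avoids every minimum s–t cut.

Let δ(X) be tight. In each layer, M has at most one edge of δ(X), and it has one exactly when |X∩Lᵢ| is odd. The number of such layers is odd. Suppose there are at least three, and let i < j index the first two. Intersecting each of

Yᵢ,  Y_j∖Yᵢ,  V∖Y_j

with X and with Xᶜ gives six T-odd sets. Summing their cut weights yields

6k ≤ 2(d(X) + d(Yᵢ) + d(Y_j)) = 2k + 4b,

which is false. So M meets δ(X) exactly once. ∎

**Proposition 10.** Let H be a piece with unit weights and maximum degree D ≥ 4. Suppose that at most one of its pairs has degree less than D. Then H has a balanced decomposition in which all pair weights at vertices of degree D are positive.

*Proof.* **Step 1: replace the small vertices.** By Lemma 3(1), H has no bridge. Replace each vertex of degree two or three by a weighted gadget:

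- For degree two, use two vertices joined by an edge of weight D−1, and attach one old edge to each.
- For degree three, use a complete graph on z₀,z₁,z₂,z₃. Give z₀zᵢ weight D/3, and give zᵢz_j weight D/3−1/2 for distinct i,j ≥ 1. Attach one old edge to each of z₁,z₂,z₃.

Call the resulting graph H′, with weights c. Every gadget vertex has degree D. Let T be the set of vertices of degree D in H′; it has even size.

A cut dividing a gadget has internal weight at least D there, unless it separates a single attachment vertex from the rest of the gadget. In that case the internal weight is D−1. If the whole cut had weight less than D, it could contain no old edge and divide no other gadget. The old edge at that attachment vertex would then be a bridge of H. Thus every cut dividing a gadget has weight at least D.

A T-odd cut dividing no gadget separates an original pair of degree D, because gadgets have even size. So every T-odd cut has weight at least D. If there is an exceptional pair s,t of degree b < D, it follows that c satisfies (∗_D).

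We will construct a combination of cycles of H′ that covers every old edge D−1 times, is balanced at s,t if they exist, and satisfies

m_u(e,f) = c(e)c(f) for all u ∈ T.  (4)

This suffices. A cycle crosses the boundary of a gadget zero or two times, so it either projects to a cycle of H or lies inside a gadget and can be discarded. After division by D−1, every pair weight at an original vertex of degree D equals 1/(D−1).

**Step 2: symmetric differences.** We use a construction of Kim and Oum [KO]. Suppose x = ∑α_M 1_M is a nonnegative combination of perfect matchings of a fixed vertex set. Each symmetric difference M△M′ is a disjoint union of cycles. Put

Z(x) = ½ ∑_{M,M′} α_M α_{M′} (M△M′).

At every vertex of that set, the pair weight of e,f in Z(x) is x(e)x(f).

If there is no exceptional pair, Edmonds' theorem applies to c/D, and Z(c) is the required combination.

Otherwise, write c = c₀+c₁ with c₁ = ∑β_M 1_M, as in Lemma 9. Every vertex has c₀-degree b. Every set of odd size either is T-odd or separates s from t. Edmonds' theorem therefore applies to c₀/b, so both Z(c₀) and Z(c₁) are defined. Every edge at s or t has c₀-weight one, so Z(c₀) is balanced there.

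**Step 3: the mixed terms.** For each M occurring in c₁, start with (H′,c₀) and add an edge g⁺ of weight b parallel to each g ∈ M.

This graph is taut. The vertices s and t are hubs of each other. The ends of g ∈ M have degree 2b. A cut separating them either contains at least two added edges, or contains exactly one and is T-odd. In both cases its weight is at least 2b, so these ends are hubs of each other.

Every edge has at most half the degree of each endpoint. Proposition 7, with singleton partitions, gives a decomposition balanced at s,t.

At an end u of g, the edge g⁺ is heavy. Thus every cycle through u contains g⁺, and m_u(g⁺,f) = c₀(f). Discard the bigons {g,g⁺}, and replace g⁺ by g in all other cycles. We obtain a combination Z_M of cycles of H′, balanced at s,t, whose pair weights on T are

1_M(e)c₀(f) + c₀(e)1_M(f).

Now take

Z = Z(c₀) + Z(c₁) + ∑_M β_M Z_M.

It is balanced at s,t and satisfies (4). By (4), an old edge incident with T is covered D−1 times. An edge joining s to t is covered (b−1)+(D−b) = D−1 times. ∎

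## 6. Proofs of the main results

*Proof of Theorem 1.* Let u ≠ v,v⁻¹ be a vertex of W(U). By (W1), d({u,v}) ≥ d(u). Consequently,

at most d(v)/2 edges join v to u.  (5)

Since W(U) is connected and n ≥ 2, not all edges at v end at v⁻¹. Hence (5) shows that every vertex has at least two distinct neighbours.

Let G be W(U), or the weighted version of it defined in Case 2 below. Apply Lemma 4 with k = 3. Since λ(v,v⁻¹) = d(v), the large vertices of each resulting graph are the generators of at most one block, together with their inverses. By Lemma 3, each resulting graph is a piece.

Apply Proposition 8 to the pieces with no large vertices and to those whose block satisfies (A). Apply Proposition 10 to the others. Pair weights agree automatically at the new vertices and at original pairs of degree at most three. Gluing gives a decomposition of G balanced at every pair v,v⁻¹.

It remains to ensure that some cycle has length at least three.

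*Case 1: some block fails (A).* Take G = W(U). Proposition 10 is used, so at some vertex every pair weight is positive. Two edges there have distinct other endpoints, and a cycle containing both has length at least three.

*Case 2: every block satisfies (A).* Up to cyclic permutation, write the words of U as powers of words r₁,…,r_q that are not proper powers and are pairwise nonconjugate, even up to inversion. Let k_j be the sum of the absolute exponents of r_j. Each edge arising from r_j has k_j parallel copies in W(U), and the maps σ respect these families.

Whenever |r_j| ≥ 2, merge each such family into one edge of weight k_j. Let G be the resulting graph. Its cuts have the same weights as those of W(U).

We check the condition c(e) ≤ d(v)/2 needed for pieces. It holds for unit edges because d(v) ≥ 2, and by (5) for edges not joining v to v⁻¹. A merged edge joining v to v⁻¹ comes from two consecutive occurrences of the same letter in r_j. That word then supplies at least two edges of weight k_j at v, so the condition holds here too.

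Suppose the balanced decomposition of G consists only of bigons. By connectedness, some r_j has length at least two. Choose one of its edges e, and a bigon {e,f} with positive coefficient. By balance, applying σ at either end gives another bigon with positive coefficient. Continuing in both directions shows that the bi-infinite periodic words read from e and from f coincide. The choice of the r_j, and the fact that no nontrivial element of a free group is conjugate to its inverse, force e = f. This is a contradiction.

Now replace each merged edge of each cycle by one of its copies, independently and uniformly at random, and take expectations. Copies of distinct edges e,f receive pair weight m_v(e,f)/(c(e)c(f)). Two copies of the same edge receive pair weight zero. This gives a balanced decomposition of W(U) containing a cycle of length at least three.

In both cases, the covering and balance conditions are rational linear equations. They therefore have a nonnegative rational solution that is positive on the same long cycle. Clearing denominators gives a balanced list of cycles covering every edge equally often. By (W2), U is polygonal. ∎

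*Proof of Corollary 2.* Distinct k-linked generators each occur at least k times. So part 1 implies (A) for every block, and part 2 implies (B) for every block.

For part 3, recall that every dᵢ ≥ 2, and suppose neither part 1 nor part 2 applies. If D = 5, there are at least two multiplicities equal to five and two equal to four, so ∑(dᵢ−2) ≥ 10. If D ≥ 6, the three largest multiplicities are at least 6, 5 and 4, so ∑(dᵢ−2) ≥ 9. In either case the total length is at least 2n+9. ∎
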